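\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark*}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}

\title{Continuity of the phase transition in the Gaussian\\ random field Ising model on regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the ferromagnetic Ising model on a regular tree (the Bethe lattice), with independent Gaussian external fields of standard deviation $\sigma$. For every degree at least three, at zero temperature and at all sufficiently low temperatures, we prove that the model has a single critical disorder strength $\sigma_c$ and that the transition is continuous. The spontaneous magnetization vanishes like $(\sigma_c-\sigma)^{1/2}$, the critical isotherm has exponent $1/3$, and the susceptibility diverges like $(\sigma-\sigma_c)^{-1}$. This behavior had been predicted from numerical solutions of the cavity equation.

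The main step is a comparison argument, valid at every temperature once $\sigma$ exceeds an explicit bound. It shows that a magnetized solution of the cavity equation can exist only if the symmetric solution is linearly unstable, which excludes a first order transition. The comparison uses the peakedness order on symmetric laws and a second moment criterion for the unimodality of Gaussian mixtures.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines how the Ising model on a regular tree loses its magnetization when a Gaussian random field is made stronger. The question reduces to a fixed point equation for probability measures on an interval. We first set up this equation and state the results. Earlier work is reviewed in Section~\ref{sec:background}.

\subsection{Definitions and main results}

Fix an integer $k\ge2$ and consider the infinite tree of degree $k+1$, rooted at a vertex $o$. Let $(Z_v)$ be independent standard Gaussian variables indexed by the vertices. Given a \emph{disorder strength} $\sigma>0$ and a \emph{uniform field} $H\in\R$, a configuration of spins $s_v=\pm1$ has the formal energy
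\[
-\sum_{\{v,v'\}\text{ edge}}s_vs_{v'}-\sum_v(H+\sigma Z_v)s_v .
\]
Let $\langle\cdot\rangle_n^+$ be the Gibbs expectation at inverse temperature $\beta\in(0,\infty]$ in the ball of radius $n$, with all outside spins equal to $+1$. When $\beta=\infty$, this means evaluation at the almost surely unique ground state. The \emph{magnetization} is
\[
M(\sigma,H)=\lim_{n\to\infty}\E\langle s_o\rangle_n^+ .
\]
We say that the model is \emph{ordered} if $M(\sigma,0)>0$.

A spin which feels a total field $x$ from its own site and its descendants exerts on its parent the field
\[
g(x)=\frac1{2\beta}\log\frac{\cosh\beta(x+1)}{\cosh\beta(x-1)}\quad(\beta<\infty),
\qquad g(x)=\max(-1,\min(x,1))\quad(\beta=\infty).
\]
For a law $\mu$ on $[-1,1]$, define the \emph{cavity map}
\begin{equation}\label{eq:cavity}
\T\mu=\text{law of }\ g(H+\sigma Z+u_1+\dots+u_k),
\end{equation}
where $Z$ is standard Gaussian, the $u_i$ have law $\mu$, and all are independent. Summing over the spins one generation at a time shows that $\langle s_o\rangle_n^+$ is distributed as $\tanh\beta(H+\sigma Z+u_1+\dots+u_{k+1})$, with $u_i$ of law $\T^n\delta_1$. Here $\tanh\beta x$ means the sign of $x$ when $\beta=\infty$.

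Let $I=(-1,1)$. The function $g$ has a well-defined inverse $g^{-1}$ on $I$. Functions on $I$ are always extended by zero to $\R$. We write $\gamma$ for the density of $\sigma Z$, and we call \emph{kernel} any function $K=\gamma*\rho$ where $\rho$ is a symmetric law with compact support. Each kernel defines an operator on $L^1(I)$ by
\begin{equation}\label{eq:L}
\LL_KX=k\,(K*X)\circ g^{-1}.
\end{equation}
We denote its spectral radius by $r(K)$. When $H=0$, the linearization of $\T$ at a symmetric law $\nu$ is $\LL_K$ with $K=\gamma*\nu^{*(k-1)}$. Finally, set
\[
\sigma_*=\sqrt{(k^2-1)/3}.
\]
The first two results hold at every temperature.

\begin{proposition}[The symmetric fixed point]\label{prop:symmetric}
Let $\beta\in(0,\infty]$ and $H=0$. For each $\sigma\ge\sigma_*$, the map $\T$ has exactly one symmetric fixed point $\nu_\sigma$. The function
\[
\lambda(\sigma)=r\big(\gamma*\nu_\sigma^{*(k-1)}\big)
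\]
is continuous on $[\sigma_*,\infty)$, is smooth with $\lambda'<0$ on $(\sigma_*,\infty)$, and satisfies $\lambda(\sigma)<\sqrt{2/\pi}\;k/\sigma$.
\end{proposition}

\begin{proposition}[Characterization of the ordered phase]\label{prop:phases}
Let $\beta\in(0,\infty]$ and $\sigma\ge\sigma_*$. The model is ordered if and only if $\lambda(\sigma)>1$.
\end{proposition}

At low temperature, we also prove that the model is ordered for all $\sigma\le\sigma_*$. This leads to the main result.

\begin{theorem}[The phase transition]\label{thm:main}
For every $k\ge2$ there exists $\beta_0<\infty$ such that the following holds for all $\beta\in[\beta_0,\infty]$. The equation $\lambda(\sigma)=1$ has a unique solution $\sigma_c$, which lies in $(\sigma_*,\,k\sqrt{2/\pi})$, and
\[
M(\sigma,0)>0\quad\text{for }0<\sigma<\sigma_c,\qquad M(\sigma,0)=0\quad\text{for }\sigma\ge\sigma_c .
\]
Moreover, there are constants $A,B,C>0$ with $B^3=A^2C$ such that
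\begin{equation}\label{eq:exponents}
\begin{aligned}
M(\sigma,0)&\sim A\,(\sigma_c-\sigma)^{1/2}&&\text{as }\sigma\uparrow\sigma_c,\\
M(\sigma_c,H)&\sim B\,H^{1/3}&&\text{as }H\downarrow0,\\
\partial_HM(\sigma,0)&\sim C\,(\sigma-\sigma_c)^{-1}&&\text{as }\sigma\downarrow\sigma_c .
\end{aligned}
\end{equation}
\end{theorem}

\subsection{Discussions and corollaries}

\paragraph{The mechanism behind Proposition~\ref{prop:phases}.}
It is easy to see that an unstable symmetric fixed point forces order. The content of the proposition is the converse. The plus and minus fixed points differ by an eigenvector, with eigenvalue $1$, of an operator $\LL_K$. Its kernel $K$ is the law of a Gaussian variable plus $k-1$ cavity fields which share a common random bias. We show that such a bias can only spread the sum out. It follows that $K$ is less concentrated than the kernel of the symmetric fixed point, and hence that $\lambda>1$. These comparisons require certain densities to be unimodal, and this is where the bound $\sigma\ge\sigma_*$ comes from.

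\paragraph{Range of validity.}
The expansions \eqref{eq:exponents} are proved at every temperature for which $\lambda(\sigma_*)>1$, see Proposition~\ref{prop:expansion}. We do not treat the part of the critical curve in the $(\beta,\sigma)$ plane on which $\sigma\le\sigma_*$, and our value of $\beta_0$ is not explicit. At zero temperature, the numerical estimates quoted below give $\sigma_c\approx1.037$ for $k=2$, against $\sigma_*=1$. This narrow gap explains the explicit estimates in Section~\ref{sec:technical}. They use only a few tabulated values of classical functions.

\paragraph{Locally tree-like graphs.}
In the physics literature, the Bethe lattice often means a large random regular graph. Theorem~\ref{thm:main} bounds the magnetization of such graphs from above.

\begin{corollary}
Let $G_n$ be $(k+1)$-regular graphs on $n$ vertices which converge locally to the tree, and let $m_n$ be the average spin in the ground state of $G_n$ at $H=0$. Then $(|m_n|-M(\sigma,0))_+\to0$ in probability, where $M$ is taken at $\beta=\infty$. In particular $m_n\to0$ for all $\sigma\ge\sigma_c$, including $\sigma=\sigma_c$.
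\end{corollary}

Indeed, each spin is at most its value in the ground state of the surrounding ball of radius $R$ with plus boundary condition. These upper bounds are bounded and finitely dependent, so their average tends to $\E\langle s_o\rangle_R^+$ in probability. One then lets $R\to\infty$ and uses the spin flip symmetry. We do not prove a matching lower bound on finite graphs.

\subsection{Motivation and background}\label{sec:background}

\paragraph{The order of the transition in a random field.}
The model goes back to Imry and Ma \cite{IM}. On $\mathbb Z^2$ it is never ordered \cite{AW}, while on $\mathbb Z^3$ it is ordered at low temperature and weak disorder \cite{Imb,BK}. When a transition exists, its order is a delicate matter, because it depends on the law of the field. On the complete graph, where the fixed point equation has a single real unknown, the transition is continuous for Gaussian fields \cite{SP}, but discontinuous at low temperature for two-valued fields \cite{Aha}. A proof of continuity must therefore use more than the symmetry of the field.

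\paragraph{Previous works on the Bethe lattice.}
On a tree, the unknown is a probability measure, and $\T\mu=\mu$ is a recursive distributional equation in the sense of \cite{AB}. Two-valued fields were studied by Bruinsma \cite{Bru}. For those fields, Bleher, Ruiz and Zagrebnov \cite{BRZ} proved results on the phase diagram, and Nowotny, Patzlaff and Behn \cite{NPB} refined their bounds. Dhar, Shukla and Sethna \cite{DSS} solved the zero temperature hysteresis problem, which concerns metastable states and reduces to a scalar equation.

For the Gaussian ground state, the fixed point equation has been solved numerically. Alava et al.\ \cite{Ala} found $\sigma_c\approx1.8375$ for $k=3$, with the exponent $1/2$. For $k=2$ the estimate is $\sigma_c\approx1.037$, and this critical point is the starting point of the loop expansion of Angelini et al.\ \cite{Ang}; see also \cite{MPR}. Locating the transition by a linear instability, as in the equation $\lambda(\sigma_c)=1$, is standard in this literature. To our knowledge, it had not been proved for any degree that the Gaussian model has a single critical point, that the instability criterion locates it, or that the transition is continuous.

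\paragraph{Related uniqueness results.}
When all fields have the same sign, the Griffiths--Hurst--Sherman inequality provides a concavity which controls the fixed points \cite{DM}. It fails for fields of both signs. Yu and Polyanskiy \cite{YP} proved uniqueness for the cavity equations of broadcasting on trees by means of a comparison of channels. Their argument relies on the Bayesian symmetry of log-likelihood ratios, which \eqref{eq:cavity} lacks. We use instead the peakedness order of Birnbaum \cite{Bir}.

\paragraph{Outline of sections.}
Section~\ref{sec:setup} rewrites the cavity map in terms of tail functions and studies the operators $\LL_K$. Sections~\ref{sec:symmetric} and~\ref{sec:phases} prove Propositions~\ref{prop:symmetric} and~\ref{prop:phases}. Section~\ref{sec:expansion} derives the expansions \eqref{eq:exponents}. Section~\ref{sec:main} completes the proof of Theorem~\ref{thm:main}, using an estimate (Lemma~\ref{lem:technical}) which is proved in Section~\ref{sec:technical}. Appendix~\ref{sec:unimodal} contains the unimodality criteria, which do not involve the Ising model.

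\section{Basic properties of the cavity map}\label{sec:setup}

\paragraph{Extremal fixed points.}
The function $g$ is odd and nondecreasing, and it differs from its value at $\beta=\infty$ by at most $(\log2)/(2\beta)$. The map $\T$ preserves the stochastic order and is jointly continuous in $(\mu,\beta,\sigma,H)$ for the weak topology. Hence $\T^n\delta_{\pm1}$ converge to fixed points $\mu^\pm$, and every fixed point lies between them. When $H=0$, the law $\mu^-$ is the reflection of $\mu^+$. Since $x\mapsto\E\tanh\beta(x+\sigma Z)$ is odd, continuous and strictly increasing, the model is ordered if and only if $\mu^+\ne\mu^-$.

\paragraph{Tail functions.}
To a law $\mu$ on $[-1,1]$ we associate $F_\mu(x)=\mu((x,1])-\frac12$ for $x\in I$. Weak convergence of laws is equivalent to convergence of these functions in $L^1(I)$, and symmetric laws correspond to odd functions. For any $F\in L^1(I)$, define the distribution
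\[
\mu_F=\tfrac12(\delta_1+\delta_{-1})-F' .
\]
It equals $\mu$ when $F=F_\mu$. The cavity map thus extends to $L^1(I)$ by
\begin{equation}\label{eq:tail}
\T F(x)=\int_{g^{-1}(x)-H}^\infty\gamma*\mu_F^{*k}-\frac12 .
\end{equation}
All derivatives can be moved onto $\gamma$. So $\T$ is a continuous polynomial in $F$, and it is smooth jointly in $(F,\sigma,H)$. At $H=0$, the binomial formula gives
\begin{equation}\label{eq:taylor}
\T(F_\mu+X)=\T F_\mu+\sum_{j=1}^k(-1)^{j-1}\binom kj\big(\gamma*\mu^{*(k-j)}*X^{*j}\big)^{(j-1)}\circ g^{-1},
\end{equation}
where the last exponent denotes a derivative. Suppose that the laws $a$ and $b$ are both symmetric, or are reflections of each other. Integrating the linear term of \eqref{eq:taylor} along the segment from $b$ to $a$, we get
\begin{equation}\label{eq:difference}
F_{\T a}-F_{\T b}=\LL_K(F_a-F_b),\qquad K=\int_0^1\gamma*\big(ta+(1-t)b\big)^{*(k-1)}\dd t,
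\end{equation}
and $K$ is a kernel.

\paragraph{Bells and peakedness.}
We call \emph{bell} an even, nonnegative, integrable function which is nonincreasing on $(0,\infty)$. For example $g'$ is a bell of integral $2$: it equals $\sinh2\beta/(\cosh2\beta x+\cosh2\beta)$ if $\beta<\infty$, and $\mathbf 1_I$ if $\beta=\infty$. Bells are the mixtures of indicators of symmetric intervals, so the convolution of two bells is a bell \cite{Win}. We will often use that a nonzero real-analytic bell has a negative derivative almost everywhere on $(0,\infty)$.

For symmetric laws or densities, we write $a\preceq b$ if $a([-x,x])\le b([-x,x])$ for all $x\ge0$. In words, $b$ is more peaked than $a$. This implies $\int W\dd a\le\int W\dd b$ for every bounded bell $W$. Taking $W=\mathbf 1_{[-x,x]}*N$ shows that convolution with a bell density $N$ preserves the order $\preceq$, as observed in \cite{Bir}. Taking images under $g$ preserves it as well. The next lemma is proved in Appendix~\ref{sec:unimodal}.

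\begin{lemma}[Unimodality]\label{lem:unimodal}~
\begin{enumerate}[(i),nosep]
\item Let $S$ be symmetric and independent of $Z$, with $|S|\le\sqrt3\,\sigma$ and $\E S^2\le\sigma^2$. Then the density of $\sigma Z+S$ is a bell.
\item Let $\sigma\ge\sigma_*$ and $j\le k$. If $a_1,\dots,a_j$ are symmetric laws on $[-1,1]$, then $\gamma*a_1*\dots*a_j$ is a bell.
\end{enumerate}
\end{lemma}

Part (ii) allows us to replace convolution factors one at a time. So for $\sigma\ge\sigma_*$, $j\le k$ and symmetric laws $a,b$ on $[-1,1]$,
\begin{equation}\label{eq:monotone}
a\preceq b\quad\Longrightarrow\quad\gamma*a^{*j}\preceq\gamma*b^{*j}.
\end{equation}

\paragraph{The leading eigenvalue.}
Let $K$ be a kernel. The operator $\LL_K$ maps the unit ball of $L^1(I)$ to a family which is uniformly bounded and locally equicontinuous, so it is compact. Its integral kernel is strictly positive. For such an operator, Jentzsch's theorem \cite[Theorems V.5.2 and V.6.6]{Sch} states that $r(K)>0$ is an algebraically simple eigenvalue, that it has positive right and left eigenvectors $f\in L^1(I)$ and $\psi\in L^\infty(I)$, and that all other eigenvalues have smaller modulus. We normalize them by $\int\psi f=1$ and put $w=g'\cdot(\psi\circ g)$. A change of variable gives, for every bounded $P$,
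\begin{equation}\label{eq:adjoint}
\int_I\psi\cdot(P\circ g^{-1})=\int_\R wP,\qquad\text{and therefore}\qquad r(K)\,\psi=k\,K*w\quad\text{on }I .
\end{equation}
In particular $\inf_I\psi>0$. Note also that $f$ is bounded.

\begin{lemma}[Properties of $r$]\label{lem:r}~
\begin{enumerate}[(i),nosep]
\item If $K$ is a bell, then so are $f$, $\psi$ and $w$.
\item If $K\preceq\tilde K$ are distinct bell kernels, then $r(K)<r(\tilde K)$.
\item The number $r(\gamma*\nu^{*(k-1)})$ is jointly continuous in $\beta\in(0,\infty]$, $\sigma>0$ and the symmetric law $\nu$ on $[-1,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both $\LL_K$ and its adjoint $X\mapsto k\,\mathbf 1_I\cdot K*(g'\cdot X\circ g)$ preserve bounded bells. The eigenvectors $f$ and $\psi$ are limits of normalized iterates of $\mathbf 1_I$, so they are bells. Then so is $w$.

(ii) Let $\tilde\psi$ and $\tilde w$ be associated with $\tilde K$. By (i), $W=\tilde w*f$ is a nonzero Lipschitz bell. By \eqref{eq:adjoint},
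\[
\big(r(\tilde K)-r(K)\big)\int\tilde\psi f=k\int(\tilde K-K)W=k\int_0^\infty\big(-W'(x)\big)\Big(\int_{-x}^x(\tilde K-K)\Big)\dd x .
\]
The inner integral is nonnegative, real-analytic in $x$ and not identically zero. Hence it is positive almost everywhere, and the right hand side is positive.

(iii) Along a convergent sequence of parameters, the kernels converge uniformly and the functions $g^{-1}$ converge pointwise on $I$. The limiting kernel is bounded and Lipschitz, so the operators converge in norm by dominated convergence. The spectral radius is continuous at compact operators.
\end{proof}

\section{The symmetric fixed point}\label{sec:symmetric}

In this section $H=0$ and $\sigma\ge\sigma_*$. For an odd function $X$ on $I$, let $\|X\|_*=\int_0^1y|X(y)|\dd y$.

\begin{lemma}\label{lem:odd}
Let $K$ be a bell kernel. Then $\|\LL_KX\|_*\le\frac12\|X\|_*$ for odd $X\in L^1(I)$. The operator $1-\LL_K$ is invertible on the odd subspace of $L^1(I)$. If $Y$ is odd and nonnegative on $(0,1)$, then $(1-\LL_K)^{-1}Y\ge Y$ on $(0,1)$.
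\end{lemma}

\begin{proof}
For $x\ge0$ we have $(K*X)(x)=\int_0^1\big(K(x-y)-K(x+y)\big)X(y)\dd y$, and
\[
0\le K(x-y)-K(x+y)\le2y\sup|\gamma'|=\frac{2y}{\sigma^2\sqrt{2\pi e}} .
\]
Since $\int_0^\infty gg'=\frac12$ and $k/\sigma_*^2\le2$, this gives
\[
\|\LL_KX\|_*=k\int_0^\infty gg'\,|K*X|\le\frac{k}{\sigma^2\sqrt{2\pi e}}\,\|X\|_*\le\tfrac12\|X\|_* .
\]
So $1-\LL_K$ is injective on odd functions, and it is invertible there by the Fredholm alternative. Its inverse is the Neumann series, which converges for $\|\cdot\|_*$. The lower bound above shows that each term of the series preserves nonnegativity on $(0,1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:symmetric}]
The distance $\|F_a-F_b\|_*$ metrizes the weak topology on the compact set of symmetric laws. The kernel in \eqref{eq:difference} is a bell by Lemma~\ref{lem:unimodal}(ii), so $\T$ is a contraction of this set. It therefore has a unique symmetric fixed point $\nu_\sigma$, which attracts all symmetric laws. By uniqueness and compactness, $\nu_\sigma$ is continuous in $\sigma$. So is $\lambda$, by Lemma~\ref{lem:r}(iii).

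From now on we write
\[
F_\sigma=F_{\nu_\sigma},\qquad K_j=\gamma*\nu_\sigma^{*j},\qquad\LL=\LL_{K_{k-1}},
\]
and $f,\psi,w$ refer to $\LL$. The functions $K_0,\dots,K_k$ are real-analytic bells. Integrating $\lambda f=\LL f$ gives $\lambda\int f=k\int f\cdot(K_{k-1}*g')$. Since $K_{k-1}*g'<2\gamma(0)$, we obtain the upper bound on $\lambda$.

By Lemma~\ref{lem:odd} and the implicit function theorem on odd functions, $F_\sigma$ is smooth in $\sigma>\sigma_*$. So is the simple eigenvalue $\lambda$. We differentiate $\T F_\sigma=F_\sigma$, using $\partial_\sigma\gamma=\sigma\gamma''$. The derivative $\dot F$ satisfies
\[
(1-\LL)\dot F=-\sigma K_k'\circ g^{-1},
\]
so $\dot F\ge0$ on $(0,1)$. Next, $\partial_\sigma K_{k-1}=\sigma K_{k-1}''-(k-1)(K_{k-2}*\dot F)'$. With $W=w*f$, first order perturbation of the eigenvalue gives
\[
\frac{\lambda'}k=\int W\,\partial_\sigma K_{k-1}=-\sigma\int W'K_{k-1}'+(k-1)\int\dot F\cdot(K_{k-2}*W)' .
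\]
The functions $W$, $K_{k-1}$ and $K_{k-2}*W$ are nonzero bells, and $K_{k-1}$ is analytic. Hence the first term is negative and the second is nonpositive.
\end{proof}

\section{The phase diagram}\label{sec:phases}

We keep $H=0$. One direction of Proposition~\ref{prop:phases} holds without any restriction on $\sigma$.

\begin{lemma}\label{lem:unstable}
Let $\sigma>0$. If the model is not ordered, then $\nu=\mu^+=\mu^-$ is symmetric and $r(\gamma*\nu^{*(k-1)})\le1$.
\end{lemma}

\begin{proof}
Let $K=\gamma*\nu^{*(k-1)}$, and let $\psi,w$ be associated with $K$. Let $D_n$ be the difference between the tail functions of $\T^n\delta_1$ and $\T^n\delta_{-1}$. Then $D_0=\mathbf 1_I$ and $D_n\to0$ in $L^1(I)$. By \eqref{eq:difference}, $D_{n+1}=\LL_{K^{(n)}}D_n$ for kernels $K^{(n)}$ which converge uniformly to $K$. In particular $D_n>0$, and
\[
\int\psi D_{n+1}=k\int(K^{(n)}*w)\,D_n .
\]
By \eqref{eq:adjoint}, $kK^{(n)}*w$ converges uniformly on $I$ to $r(K)\psi$. If $r(K)>1$, it eventually exceeds $\psi$, because $\inf_I\psi>0$. The positive sequence $\int\psi D_n$ is then eventually nondecreasing, which contradicts $D_n\to0$.
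\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:phases}]
By Lemma~\ref{lem:unstable}, the model is ordered if $\lambda(\sigma)>1$. Conversely, assume that $\mu^+\ne\mu^-$. Define
\[
D=\tfrac12(F_{\mu^+}-F_{\mu^-}),\qquad\mu_t=\tfrac{1+t}2\,\mu^++\tfrac{1-t}2\,\mu^-=\mu_0-tD'\qquad(-1\le t\le1).
\]
The function $D$ is nonnegative and nonzero. The law $\mu_{-t}$ is the reflection of $\mu_t$, and the mean of $\mu_t$ is $tm$ for some $m\in(0,1]$. For $0<t\le1$, consider the kernels
\[
N_{j,t}=\frac1{2t}\int_{-t}^t\gamma*\mu_s^{*j}\dd s\qquad\text{and}\qquad P_{j,t}=\tfrac12\,\gamma*\big(\mu_t^{*j}+\mu_{-t}^{*j}\big).
\]

\emph{Step 1: the function $D$ is a bell.}
The kernel $N_{j,t}$ is the density of $\sigma Z+S$, where $S=u_1+\dots+u_j$ and, given a uniform variable $s\in[-t,t]$, the $u_i$ are independent with law $\mu_s$. The variable $S$ is symmetric, and $\E u_1u_2=t^2m^2/3\le1/3$. Hence for $j\le k-1$,
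\[
|S|\le k-1\le\sqrt3\,\sigma_*\qquad\text{and}\qquad\E S^2\le j+\frac{j(j-1)}3\le\frac{k^2-1}3=\sigma_*^2 .
\]
By Lemma~\ref{lem:unimodal}(i), $N_{j,t}$ is a bell for all $j\le k-1$. Put $N=N_{k-1,1}$. Formula \eqref{eq:difference} applied to $\mu^\pm$ reads $D=\LL_ND$. Pairing this with the positive left eigenvector of $\LL_N$ gives
\begin{equation}\label{eq:rN}
r(N)=1 .
\end{equation}
So $D$ is the leading eigenvector of $\LL_N$, and it is a bell by Lemma~\ref{lem:r}(i).

\emph{Step 2: a common bias spreads out the sum.}
Let $2\le j\le k$. Since $\partial_t\mu_t=-D'$,
\[
\partial_tP_{j,t}=-\frac j2\,D'*\gamma*\big(\mu_t^{*(j-1)}-\mu_{-t}^{*(j-1)}\big)=j(j-1)\,t\,\big(D*D*N_{j-2,t}\big)'' .
\]
By Step 1, the function $D*D*N_{j-2,t}$ is a smooth bell. Hence for $x\ge0$,
\[
\partial_t\int_{-x}^xP_{j,t}=2j(j-1)\,t\,\big(D*D*N_{j-2,t}\big)'(x)\le0 .
\]
Integrating in $t$, we obtain
\begin{equation}\label{eq:spread}
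P_{j,t}\preceq\gamma*\mu_0^{*j}\qquad(1\le j\le k),
\end{equation}
the case $j=1$ being an equality.

\emph{Step 3: comparison with the symmetric fixed point.}
Since $\mu^\pm$ are fixed points, $\mu_0$ is the image of $P_{k,1}$ under $g$. So \eqref{eq:spread} gives $\mu_0\preceq\T\mu_0$. By \eqref{eq:monotone}, the sequence $\T^n\mu_0$ is nondecreasing for $\preceq$. It converges to $\nu_\sigma$, whence $\mu_0\preceq\nu_\sigma$.

These two laws are different. Indeed, the variances of $P_{k,1}$ and $\gamma*\mu_0^{*k}$ differ by $k(k-1)m^2>0$. So the analytic function $x\mapsto\int_{-x}^x(\gamma*\mu_0^{*k}-P_{k,1})$ is nonzero at some $x\in(0,1)$. For such $x$, the laws $\mu_0$ and $\T\mu_0$ give different masses to $[-g(x),g(x)]$, so $\mu_0$ is not a fixed point. Together with $\mu_0\preceq\nu_\sigma$, this shows that $\mu_0$ has strictly larger variance than $\nu_\sigma$.

Finally, \eqref{eq:spread} and \eqref{eq:monotone} give
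\[
N=\int_0^1P_{k-1,t}\dd t\ \preceq\ \gamma*\mu_0^{*(k-1)}\ \preceq\ K_{k-1},
\]
and $N$ has strictly larger variance than $K_{k-1}$. Lemma~\ref{lem:r}(ii) and \eqref{eq:rN} now yield $\lambda(\sigma)=r(K_{k-1})>r(N)=1$.
\end{proof}

\section{Asymptotic expansions at the critical point}\label{sec:expansion}

The previous section shows that the critical model has a single fixed point. Nearby, all fixed points can therefore be described by the standard Lyapunov--Schmidt reduction at a simple eigenvalue (see \cite{CR}). What needs to be checked is that the coefficients of the reduced equation do not vanish.

\begin{proposition}\label{prop:expansion}
Let $\beta\in(0,\infty]$ be such that $\lambda(\sigma_*)>1$, and let $\sigma_c>\sigma_*$ be the solution of $\lambda(\sigma_c)=1$. Then \eqref{eq:exponents} holds, with $A,B,C>0$ and $B^3=A^2C$.
\end{proposition}

\begin{proof}
The existence and uniqueness of $\sigma_c$ follow from Proposition~\ref{prop:symmetric}. Write $\tau=\sigma-\sigma_c$. In this proof, $\LL$, $K_j$, $f$, $\psi$ and $w$ are taken at $\sigma_c$. By Proposition~\ref{prop:phases}, $\nu_\sigma$ is the only fixed point when $\sigma\ge\sigma_c$ and $H=0$. By compactness, $\mu^+$ is continuous in $(\sigma,H)$ at each of these points.

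\emph{The reduced equation.}
The operator $1-\LL$ is invertible on the hyperplane $\mathcal X=\{X\in L^1(I):\int\psi X=0\}$. Write $F=F_\sigma+zf+Y$ with $z\in\R$ and $Y\in\mathcal X$, and project the equation $\T F=F$ onto $\mathcal X$ along $f$. By the implicit function theorem, the projected equation has a locally unique smooth solution $Y(z,\tau,H)$. It satisfies $Y(0,\tau,0)=0$ and $\partial_zY(0,0,0)=0$. The remaining equation is
\[
R(z,\tau,H):=\int\psi\cdot(\T F-F)=0 .
\]
The reflection $F(x)\mapsto-F(-x)$ conjugates the maps $\T$ with fields $H$ and $-H$. It fixes $F_\sigma$, and it changes the signs of $f$ and of the pairing with $\psi$. Hence $R$ is odd in $(z,H)$, and
\begin{equation}\label{eq:reduced}
R=cH-a\tau z-bz^3+O\big(|H|(|\tau|+z^2+|H|)+|z|(|\tau|+z^2)^2\big)
\end{equation}
for some constants $a,b,c$. Since $\psi$ annihilates the range of $1-\LL$, we find
\[
a=-\lambda'(\sigma_c)>0\qquad\text{and}\qquad c=\int wK_k>0 .
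\]

\emph{The cubic coefficient.}
At $\tau=H=0$, formula \eqref{eq:taylor} gives $Y=z^2f_2+O(z^3)$, where
\[
(1-\LL)f_2=-\binom k2(K_{k-2}*f*f)'\circ g^{-1}.
\]
The right hand side is odd and almost everywhere positive on $(0,1)$. Odd functions belong to $\mathcal X$, so Lemma~\ref{lem:odd} shows that $f_2$ has the same two properties. We collect the terms of order $z^3$ in \eqref{eq:taylor} and use \eqref{eq:adjoint}:
\begin{align*}
-b&=-k(k-1)\int w\cdot(K_{k-2}*f*f_2)'+\binom k3\int w\cdot(K_{k-3}*f^{*3})''\\
&=k(k-1)\int f_2\cdot(w*K_{k-2}*f)'+\binom k3\,(w*K_{k-3}*f^{*3})''(0),
\end{align*}
where the last term is absent if $k=2$. Both convolutions in the second line are nonzero analytic bells. So the first term is negative and the second is nonpositive. Thus $b>0$.

\emph{The magnetization.}
We have $M=\int\tanh\beta(x+H)\,(\gamma*\mu_F^{*(k+1)})(x)\dd x$ at $F=F_{\mu^+}$. The integral is a smooth function of $(F,\sigma,H)$, and it changes sign under the reflection. Hence
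\[
M=\kappa z+O\big(|H|+|\tau z|+|z|^3\big),\qquad\kappa=-(k+1)\int\tanh(\beta x)\,(K_k*f)'(x)\dd x>0 .
\]
Here $z$ is the coordinate of $\mu^+$. It tends to $0$ with $(\tau,H)$ and solves $R=0$.

If $H=0$ and $\tau<0$, then $M>0$, so $z>0$ for small $|\tau|$. Dividing \eqref{eq:reduced} by $z$ gives $z^2\sim a|\tau|/b$. If $\tau=0$, then \eqref{eq:reduced} gives $z^3\sim cH/b$. If $\tau>0$ is small and fixed, then $z\to0$ as $H\to0$, and $\partial_zR(0,\tau,0)\ne0$. So $z$ is differentiable in $H$ at $0$, with derivative $(1+O(\tau))\,c/(a\tau)$. This proves \eqref{eq:exponents} with
\[
A=\kappa\,(a/b)^{1/2},\qquad B=\kappa\,(c/b)^{1/3},\qquad C=\kappa\,c/a .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

It remains to deal with $\sigma\le\sigma_*$, where the peakedness comparison is not available. We use the following estimate, whose proof is the subject of the next section.

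\begin{lemma}\label{lem:technical}
Let $\beta=\infty$, $H=0$ and $0<\sigma\le\sigma_*$. Every symmetric fixed point $\nu$ of $\T$ satisfies $r(\gamma*\nu^{*(k-1)})>1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that for large $\beta$, the model is ordered for all $\sigma\le\sigma_*$.

\emph{Very weak disorder.}
Let $\theta=\log(4\cdot3^k)$, and assume that $\beta\ge\theta/2$ and $\sigma\le1/\theta$. Let $u$ be the output in \eqref{eq:cavity} at $H=0$. In the variables $y=1-u$ and $y_i=1-u_i$, we have
\[
y\le(y_1+\dots+y_k-1-\sigma Z)_++\frac{\log2}{2\beta}.
\]
Therefore $\E e^{\theta y_i}\le3$ implies $\E e^{\theta y}\le2\,(1+2e^{-\theta}3^k)=3$. The bound holds for $\delta_1$, hence for $\mu^+$. By Jensen's inequality, the mean of $\mu^+$ is at least $1-(\log3)/\theta>0$. So the model is ordered.

\emph{Intermediate disorder.}
Suppose that the model is not ordered at parameters $(\beta_n,\sigma_n)$, with $\beta_n\to\infty$ and $\sigma_n\in[1/\theta,\sigma_*]$. We allow $\beta_n=\infty$. Along a subsequence, $\sigma_n$ converges, and the corresponding fixed points converge to a symmetric fixed point $\nu$ at $\beta=\infty$. Lemmas~\ref{lem:unstable} and~\ref{lem:r}(iii) give $r(\gamma*\nu^{*(k-1)})\le1$, which contradicts Lemma~\ref{lem:technical}.

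\emph{Conclusion.}
There is thus a finite $\beta_0$ such that the model is ordered whenever $\beta\ge\beta_0$ and $\sigma\le\sigma_*$. For such $\beta$, Proposition~\ref{prop:phases} gives $\lambda(\sigma_*)>1$. By Proposition~\ref{prop:symmetric}, the function $\lambda$ crosses the value $1$ exactly once, at some $\sigma_c\in(\sigma_*,k\sqrt{2/\pi})$. The theorem follows from Propositions~\ref{prop:phases} and~\ref{prop:expansion}.
\end{proof}

\section{Proof of Lemma~\ref{lem:technical}}\label{sec:technical}

Write $r=r(\gamma*\nu^{*(k-1)})$. Let $u,u_1,u_2,\dots$ be independent with law $\nu$, let $S_j=u_1+\dots+u_j$, and let $\hat\nu(\omega)=\E\cos\omega u$. When $\beta=\infty$, the operator \eqref{eq:L} is compact and self-adjoint on $L^2(I)$, with the same nonzero eigenvalues as on $L^1(I)$. Put $\Delta(y)=(1-|y|/2)_+$. The Rayleigh quotient of the constant function gives
\begin{equation}\label{eq:rayleigh}
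\frac rk\ \ge\ \E\,\Delta(\sigma Z+S_{k-1})=\frac2\pi\int_0^\infty\Big(\frac{\sin\omega}\omega\Big)^2e^{-\sigma^2\omega^2/2}\,\hat\nu(\omega)^{k-1}\dd\omega .
\end{equation}
For $k\ge3$, we show that the right hand side exceeds $1/k$ for every symmetric law $\nu$ on $[-1,1]$. The fixed point equation is needed only for $k=2$.

\subsection{The case $k\ge4$}

Since $|u|\le1$, we have $\hat\nu(\omega)\ge\cos\omega$ on $[0,\pi]$. On $[0,\pi/2]$ we also have the classical inequalities $e^{-\omega^2/2}\ge\cos\omega$ and $(\sin\omega/\omega)^3\ge\cos\omega$. The Wallis integrals $J_p=\int_0^{\pi/2}\cos^p\omega\dd\omega$ satisfy $J_p^2\ge J_pJ_{p+1}=\pi/(2p+2)$ for real $p\ge0$. Taking $p=\sigma^2+k-\frac13$, we see that $[0,\pi/2]$ contributes at least
\begin{equation}\label{eq:central}
\sqrt{2/\pi}\;\big(\sigma^2+k+\tfrac23\big)^{-1/2}
\end{equation}
to \eqref{eq:rayleigh}. For $\sigma\le\sigma_*$ and $k\ge4$, the product of \eqref{eq:central} with $k$ is at least
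\[
\sqrt{6/\pi}\;\frac k{\sqrt{k^2+3k+1}}\ \ge\ 1.026 .
\]
If $k$ is odd, the rest of the integral is nonnegative and we are done.

Let $k$ be even. On $[\pi/2,\pi]$ we use $\hat\nu^{k-1}\ge-|\cos\omega|^3$ and $\omega^2\ge2\pi(\omega-\pi/2)\ge2\pi|\cos\omega|$. Beyond $\pi$ we use $\hat\nu^{k-1}\ge-1$. We have
\[
\frac1{2\pi}\int_{\pi/2}^\pi\sin^2\omega\cos^2\omega\dd\omega=\frac1{32},\qquad\int_\pi^\infty\frac{\sin^2\omega}{\omega^2}\dd\omega=\frac\pi2-\mathrm{Si}(2\pi)<0.1527,
\]
and $\frac2\pi(\frac1{32}+0.1527)<0.118$. It follows that $r\ge k\,G_k(\sigma^2)$, where
\[
G_k(t)=\sqrt{2/\pi}\;\big(t+k+\tfrac23\big)^{-1/2}-0.118\,e^{-\pi^2t/8}.
\]
The function $(t+k+\frac23)^{3/2}G_k'(t)$ is decreasing for $t\ge0$. So on any interval, $G_k$ attains its minimum at an endpoint. At the right endpoint, $kG_k(\sigma_*^2)\ge1.026-0.001>1$.

For $k=4,6,\dots,22$, one checks that $\sqrt{2/\pi}\,(k+\frac23)^{-1/2}-1/k>0.119$. Hence $kG_k(0)>1$, which settles these values of $k$. For $k\ge24$, we have $kG_k(k)>2$, which settles the range $k\le\sigma^2\le\sigma_*^2$.

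There remains the case of even $k\ge24$ with $\sigma^2\le k$. For $|a|\le1$ we have $\Delta(y+a)+\Delta(y-a)\ge\Delta(y)$. Indeed, if $|y|\ge|a|$, one of the two points is at least as close to $0$ as $y$ is. Otherwise the left hand side equals $2-|a|$. Therefore
\[
\E\,\Delta(\sigma Z+S_{k-1})\ \ge\ \tfrac12\,\E\,\Delta(\sigma Z+S_{k-2})=Q(0),\qquad Q=\tfrac12\,\Delta*\gamma*\nu^{*(k-2)} .
\]
The probability density $Q$ has a nonnegative Fourier transform, so it is maximal at $0$. Its variance $V$ is at most $\sigma^2+k-2+\frac23<2k$. A density of variance $V$ has supremum at least $(12V)^{-1/2}$, the extremal case being the uniform law. Hence $r>k/\sqrt{24k}\ge1$.

\subsection{The case $k=3$}

Let $\varphi$ be the standard Gaussian density, and let $\ell(t)=\E(Z-t)_+=\varphi(t)-t\,\mathbb P(Z>t)$. Since $\Delta(y)=\frac12\big((y+2)_+-2y_++(y-2)_+\big)$, we have
\begin{equation}\label{eq:Psi}
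\Psi_\sigma(y):=\E\,\Delta(y+\sigma Z)=\Delta(y)+\frac\sigma2\Big(\ell\Big(\frac{|y+2|}\sigma\Big)-2\ell\Big(\frac{|y|}\sigma\Big)+\ell\Big(\frac{|y-2|}\sigma\Big)\Big).
\end{equation}
In this subsection and the next, we use the following values, each correct to within $10^{-5}$.
\begin{center}\small
\begin{tabular}{c|cccccccccc}
$t$&$0$&$5/6$&$1$&$10/9$&$7/6$&$\sqrt{3/2}$&$2$&$\sqrt6$&$17/6$&$3$\\\hline
$\ell(t)$&$.39894$&$.11330$&$.08332$&$.06713$&$.06005$&$.05331$&$.00849$&$.00234$&$.00068$&$.00038$
\end{tabular}
\end{center}
For $k=3$, the integrand in \eqref{eq:rayleigh} is nonnegative. So for fixed $\nu$ the integral is nonincreasing in $\sigma$, and we may take $\sigma=\sigma_*=\sqrt{8/3}$. Since $\frac12(\delta_1+\delta_{-1})\preceq\nu$ and $\Delta$ is a bell, \eqref{eq:monotone} gives
\[
r\ \ge\ \tfrac32\big(\Psi_{\sigma_*}(0)+\Psi_{\sigma_*}(2)\big)\ \ge\ \tfrac32\,(0.435+0.240)>1 .
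\]

\subsection{The case $k=2$}

Here $\sigma_*=1$, and \eqref{eq:rayleigh} reads $r\ge2\,\E\Psi_\sigma(u)$. For $|y|\le1$,
\[
\Psi_\sigma''(y)=\tfrac12\big(\gamma(y+2)+\gamma(y-2)\big)-\gamma(y)\le0 .
\]
So on $[-1,1]$, the bell $\Psi_\sigma$ is concave, and by the heat equation it is nonincreasing in $\sigma$. The fixed point equation says that $|u|$ has the law of $\min(1,|\sigma Z+S_2|)$.

\paragraph{The range $\sigma\le0.9$.}
We have $\E(1-|u|)=\E(1-|\sigma Z+S_2|)_+$. Both $\hat\nu^2$ and the Fourier transform of $(1-|y|)_+$ are nonnegative. So replacing $\sigma$ by $1$ in the last expectation can only decrease it. By \eqref{eq:monotone}, we may then replace $\nu$ by $\frac12(\delta_1+\delta_{-1})$. This gives
\[
\E(1-|u|)\ \ge\ \tfrac12\big(1-2\ell(0)+2\ell(1)\big)+\tfrac12\big(\ell(1)-2\ell(2)+\ell(3)\big)\ \ge\ 0.217 .
\]
By \eqref{eq:Psi}, $\Psi_{0.9}(0)\ge0.640$ and $\Psi_{0.9}(1)\ge0.469$. Concavity yields
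\[
r\ \ge\ 2\,\E\Psi_{0.9}(u)\ \ge\ 2\,(0.469+0.171\cdot0.217)>1 .
\]

\paragraph{The range $0.9\le\sigma\le1$.}
We claim that $v=\E u^2$ is at most $25/36$. The fixed point equation gives
\begin{equation}\label{eq:v}
1-v=\E\big(1-(\sigma Z+S_2)^2\big)_+=\frac1\pi\int_0^\infty q(\omega)\,e^{-\sigma^2\omega^2/2}\,\hat\nu(\omega)^2\dd\omega,
\end{equation}
where
\[
q(\omega)=\int_{-1}^1(1-y^2)\cos\omega y\dd y=\frac{4(\sin\omega-\omega\cos\omega)}{\omega^3}\ \ge\ \frac43\Big(1-\frac{\omega^2}{10}\Big).
\]
We have $q\ge0$ on $[0,4]$ and $|q|\le5/\omega^2$ on $[4,\infty)$. So the negative part of the integrand contributes at most $\frac5{4\pi}e^{-8\cdot0.81}<0.0007$ to \eqref{eq:v} in absolute value.

Suppose that $v>25/36$, and put $\Omega=\sqrt{2/v}$, so that $\Omega^2<2.88$. For $\omega=\Omega t$ with $t\in[0,1]$, we have $\hat\nu(\omega)\ge1-v\omega^2/2=1-t^2$. Since $1-x\ge e^{-1.2x}$ on $[0,0.288]$, we also have
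\[
q(\omega)\,e^{-\sigma^2\omega^2/2}\ \ge\ \tfrac43e^{-0.62\omega^2}\ \ge\ \tfrac43e^{-1.8t^2}.
\]
Bounding the exponential from below by its Taylor polynomial of degree three, we get
\[
\int_0^1(1-t^2)^2e^{-1.8t^2}\dd t\ \ge\ \frac8{15}-1.8\cdot\frac8{105}+1.62\cdot\frac8{315}-0.972\cdot\frac8{693}>0.4261 .
\]
Thus \eqref{eq:v} implies
\[
\sqrt v\,(1.0007-v)\ \ge\ \frac{4\sqrt2}{3\pi}\cdot0.4261>0.2557 .
\]
But the left hand side is decreasing for $v\ge25/36$, and it is less than $0.2553$ at $v=25/36$. This contradiction proves the claim.

Finally, $\Psi_1''(y)=\varphi(2)\,e^{-y^2/2}\cosh2y-\varphi(y)$ is increasing on $[0,1]$, because $2\tanh2y\ge y$ there. Hence its average $\Psi_1'(y)/y$ is increasing, which means that $t\mapsto\Psi_1(\sqrt t)$ is convex on $[0,1]$. By Jensen's inequality and \eqref{eq:Psi},
\[
r\ \ge\ 2\,\E\Psi_1(u)\ \ge\ 2\,\Psi_1(\sqrt v)\ \ge\ 2\,\Psi_1(\tfrac56)=\tfrac76+\ell(\tfrac{17}6)-2\ell(\tfrac56)+\ell(\tfrac76)>1.0007 .
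\]
This completes the proof of Lemma~\ref{lem:technical}.\qed

\appendix

\section{Unimodality of Gaussian mixtures}\label{sec:unimodal}

\begin{proof}[Proof of Lemma~\ref{lem:unimodal}(i)]
By scaling we may assume that $\sigma=1$. The density of $Z+S$ is $\varphi(x)\,\E\rho_x(|S|)$, where $\rho_x(s)=e^{-s^2/2}\cosh xs$. Its derivative is $\varphi(x)\,\E A_x(|S|)$, with
\[
A_x(s)=e^{-s^2/2}(s\sinh xs-x\cosh xs).
\]
Since $\E S^2\le1$, it suffices to find, for each $x\ge0$, a constant $c_x\ge0$ such that
\[
A_x(s)\le c_x\,(s^2-1)\qquad\text{for all }s\in[0,\sqrt3].
\]
The inequality $\tanh xs\le xs$ gives $A_x(s)\le x\rho_x(s)\,(s^2-1)$.

If $x\le1$, then $\rho_x$ is nonincreasing, so we can take $c_x=x\rho_x(1)$.

If $x>1$, we take $c_x=0.9$. For $s\le1$ this works because $x\rho_x(s)\ge\rho_1(s)\ge\rho_1(1)>0.9$. For $1\le s\le\sqrt3$, we have
\[
A_x(s)\ \le\ \tfrac12(s-x)_+\,e^{xs-s^2/2}\ \le\ \tfrac12(s-1)\,e^{s^2/2}\ \le\ 0.9\,(s^2-1).
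\]
The last step uses $e^{s^2/2}\le1.8(s+1)$, which holds at $s=1$ and $s=\sqrt3$, and in between by convexity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unimodal}(ii)]
We have $\sigma^2\ge(k^2-1)/3\ge\lceil k/2\rceil$. So we can group the laws $a_i$ in pairs, adding $\delta_0$ if necessary, and give each pair its own Gaussian factor of variance $1$. Bells are stable under convolutions and mixtures. It is therefore enough to treat $Z+a\varepsilon+b\varepsilon'$, where $a,b\in[0,1]$ and $\varepsilon,\varepsilon'$ are independent uniform signs.

The derivative of the density of $Z+a\varepsilon$ is $-e^{-a^2/2}U(t)$, where
\[
U(t)=t\varphi(t)\Big(\cosh at-\frac{a\sinh at}t\Big)=t\varphi(t)\sum_{n\ge0}\Big(1-\frac{a^2}{2n+1}\Big)\frac{(at)^{2n}}{(2n)!}.
\]
The series is nonnegative and nondecreasing for $t\ge0$. We must show that $U(x+b)+U(x-b)\ge0$ for $x\ge0$. This is clear if $x\ge b$. If $x<b$, it amounts to $U(b+x)\ge U(b-x)$, which follows from
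\[
\frac{(b+x)\,\varphi(b+x)}{(b-x)\,\varphi(b-x)}=\frac{b+x}{b-x}\,e^{-2bx}\ \ge\ e^{2x/b-2bx}\ \ge\ 1 .\qedhere
\]
\end{proof}

\end{document}
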